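\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\lag}{\operatorname{lag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Optimal Randomized Backlog in Cup Games\\ on Any Number of Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $p$-processor cup game, a filler repeatedly pours up to $p$ units of water into $n$ cups, at most one unit per cup, and an emptier responds by taking up to one unit from each of $p$ cups. The backlog is the height of the fullest cup. Against an oblivious filler, the smoothed greedy algorithm of Bender, Farach-Colton, and Kuszmaul is known to keep the backlog at $O(\log p+\log\log n)$ for quasi-polynomially many steps. For $p=n^{\Omega(1)}$, this is no better than the deterministic bound.

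We remove the dependence on $p$. For all $n$ and $p$, and with no speed augmentation, smoothed greedy has backlog $O(k)$ throughout the first $T$ steps with probability at least $1-2T^2e^{-2^k}$. This gives backlog $O(\log\log n)$ for quasi-polynomially many steps, which is optimal for every $p<n$. With augmentation constants $\eps,\delta>0$, the backlog after any given step, however late, is $O(k+\log\log\frac{4p}{\eps\delta})$ with probability at least $1-e^{-2^k}$.

We also settle games of unbounded length without augmentation, where no $o(\log n)$ bound was known even for one processor. The optimal backlog that can be guaranteed with high probability at each step is $\Theta(\log p+\log\log n)$.
\end{abstract}

\section{Introduction}

A \defn{cup game} is played on $n$ initially empty cups by a \defn{filler} and an \defn{emptier}. In each step of the \defn{$p$-processor cup game}, the filler pours at most $p$ units of water, with at most one unit going to any cup. The emptier then picks $p$ cups and takes up to one unit from each. The emptier wants to keep the \defn{backlog}, the largest fill of any cup, small. Cups model tasks, water models arriving work, and the limit of one unit per cup reflects that a task can use only one processor at a time~\cite{Liu69}.

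Emptying the fullest cups gives backlog $O(\log n)$, and deterministic emptiers cannot do better in general~\cite{DS87,Adler03,BFK19,K20}. This paper is about randomized emptiers. The filler is \defn{oblivious}: it fixes its moves without seeing the emptier's random choices. In the game with \defn{speed augmentation} $(\eps,\delta)$, the filler is limited to $(1-\eps)p$ units per step and $1-\delta$ units per cup.

\paragraph*{\large Games of bounded length.}
Dietz and Raman~\cite{DR91} obtained backlog $O(\log\log n)$ when the emptier may drain a cup completely. Bender, Farach-Colton, and Kuszmaul~\cite{BFK19} obtained it for one processor with little augmentation. Their \defn{smoothed greedy algorithm} adds a random amount of water to each cup at the start and then plays greedily.

Kuszmaul~\cite{K20} analyzed this algorithm without augmentation and proved backlog $O(\log p+\log\log n)$ for $2^{\polylog n}$ steps. The lower bounds of~\cite{DR91,BFK19,K20} are only doubly logarithmic, so for large $p$ an exponential gap remained.

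\textbf{Our results for bounded games.}
We close the gap. Smoothed greedy has backlog $O(k)$ during all of the first $T$ steps with probability at least $1-2T^2e^{-2^k}$ (Theorem~\ref{thm:main}). Neither $n$ nor $p$ appears in this statement. In particular, the backlog is $O(\log\log n)$ for $2^{\polylog n}$ steps with probability $1-2^{-\polylog n}$. A matching lower bound holds for every $p<n$ (Theorem~\ref{thm:lower}).

\paragraph*{\large Games of unbounded length.}
An \defn{unending guarantee} bounds the backlog after each given step, with a failure probability that does not grow with time. The guarantees of Bender et al.\ are of this kind. For one processor they obtain backlog $O(k+\log\eps^{-1})$, with failure probability doubly exponentially small in $k$~\cite[Theorem 1]{BFK19}. For $p$ processors, a more elaborate algorithm obtains $O(k/\eps)$, provided that $k\ge\log p$, $\eps\ge p^{-1/3}$, and $\delta\ge1/\poly(p)$~\cite[Theorem 6]{BFK19}. For one processor, Kuszmaul~\cite{K21} showed that $\eps=2^{-\polylog n}$ suffices for backlog $O(\log\log n)$.

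Without augmentation, the known results are negative. An unending guarantee of $o(\log n)$ is impossible for greedy-like algorithms when $p\ge2$~\cite{K20}, and for monotone memoryless algorithms when $p=1$~\cite{K21}. These results leave open whether some other algorithm can provide one.

\textbf{Our results for unbounded games.}
For all $\eps,\delta>0$, smoothed greedy has an unending guarantee of $O(k+\log\log\frac{4p}{\eps\delta})$ with failure probability $e^{-2^k}$ (Theorem~\ref{thm:aug}). This removes the factor $1/\eps$ and the parameter restrictions from~\cite[Theorem 6]{BFK19}.

We then give a new algorithm that needs no augmentation. After any given step, its backlog is $O(\log p+\log\log n)$ with high probability in $n$ (Theorem~\ref{thm:unending}). This too is optimal for every $p<n$ (Theorem~\ref{thm:lower}). Thus the $\log p$ term is avoidable in games of quasi-polynomial length and necessary in games of unbounded length.

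\paragraph*{\large Other related work.}
Cup games have also been studied with partially adaptive fillers~\cite{BK21}, a varying number of processors~\cite{KW21}, and imprecise information about fills~\cite{JKL26}. Online carpooling is a related rounding problem in which each unit must be assigned to one of the two participants in the current request. Its optimal discrepancy against an oblivious adversary is $\Theta((\log T)^{1/3})$~\cite{Lei26}, so rounding of that kind does not give doubly logarithmic bounds.

We use several ideas from earlier work. Examining record-setting steps, and showing that the amount of excess water falls polynomially from level to level, both come from Kuszmaul~\cite{K20}. Coupling three stationary walks so that their steps add up to a sign is due to Aden-Ali~\cite{AA26}, building on Liu, Sah, and Sawhney~\cite{LSS22}. Altschuler and Tikhomirov~\cite{AT26} applied that coupling to compactly supported Metropolis walks, and our Lemma~\ref{lem:signs} is an instance of the same method. Rounding one binary digit at a time is classical~\cite{LSV86}.

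\section{Preliminaries}

Throughout, $1\le p<n$ and $x^+=\max(x,0)$. A \defn{$p$-set} is a set of exactly $p$ cups. An event holds with high probability in $n$ if it fails with probability at most $n^{-C}$, for a constant $C$ of our choice.

\smallskip\noindent\textbf{The game.}
Let $c_j(t)$ be the amount poured into cup $j$ in step $t$, and let $f_j(t)$ be its fill after that step. The emptier sees the fills $g_j(t)=f_j(t-1)+c_j(t)$. For a set $A$ of cups, write $f_A(t)=\sum_{j\in A}f_j(t)$. The filler has \defn{slack} $\gamma\in[0,1]$ if $c_j(t)\le1-\gamma$ and $\sum_jc_j(t)\le p-\gamma$ always hold. Every filler has slack $0$, and augmentation $(\eps,\delta)$ gives slack $\eps\delta$.

\smallskip\noindent\textbf{The smoothed greedy algorithm.}
To \defn{serve} a cup is to remove exactly one unit from it. The \defn{unit greedy algorithm} serves the $p$ fullest cups among those with $g_j(t)\ge1$, or all of those cups if there are fewer than $p$. Let $S_t$ be the set served in step $t$. The smoothed greedy algorithm runs unit greedy from independent uniform fills $f_j(0)\in[0,1)$. The initial water is only simulated, and the true fills never exceed the simulated ones.

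\smallskip\noindent\textbf{Threshold crossings.}
Let $Z(t)=\sum_j\fl{f_j(t)}$ and $\psi_j(t)=f_j(t)-\fl{f_j(t)}-\frac12$. Cup $j$ \defn{crosses a threshold} in step $t$ if $\fl{g_j(t)}>\fl{f_j(t-1)}$. Under unit greedy, the number of crossings in steps $s+1,\dots,t$ is
\begin{equation}\label{eq:cross}
\sum_j\Big(\sum_{\tau=s+1}^tc_j(\tau)+\psi_j(s)-\psi_j(t)\Big).
\end{equation}
Under smoothed greedy, $\psi_j(t)$ depends only on $f_j(0)$ and the filler's moves, and it is uniform on $[-\frac12,\frac12)$. If $\alpha$ is the fractional part of $\sum_{\tau=s+1}^tc_j(\tau)$, then $\psi_j(s)-\psi_j(t)$ equals $1-\alpha$ with probability $\alpha$, and $-\alpha$ otherwise.

We use Bernstein's inequality in the following form. A sum of independent mean-zero variables in $[-1,1]$, with total variance at most $V$, exceeds $\sqrt{2LV}+L$ with probability at most $e^{-L}$. In particular, with probability at least $1-e^{-L}$, the count \eqref{eq:cross} is at most
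\begin{equation}\label{eq:crossbound}
(p-\gamma)(t-s)+\sqrt{2Lp(t-s)}+L.
\end{equation}

\section{Technical Overview}

\paragraph*{Removing the dependence on $p$.}
The analysis in~\cite{K20} counts the cups above each level, and it stalls when the count is near $p$. We instead track the convex function $ph+\sum_j(f_j-h)^+$ of the level $h$, and take its maximum over time. We show that this upper envelope grows doubly exponentially on \emph{both} sides of its minimum. Since its total growth is bounded, the water can reach only a few levels.

The growth comes from concentration of the fractional parts of the fills. The obstacle is that these must be summed over a set that depends on which $p$ cups are fullest, and that set is random. We show that, at the relevant times, the filler's own move $c(t)$ is a good approximation to the indicator vector of this set. Using $c(t)$ in its place gives a sum with deterministic coefficients. Its variance is governed by the growth of the envelope and not by $p$.

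\paragraph*{Playing forever without augmentation.}
In an infinite game every rare event eventually occurs, and smoothed greedy may never undo the damage. Section~\ref{sec:unending} therefore filters the input before giving it to unit greedy. In the filtered input only $O(p\log n)$ cups have nonintegral totals at any time, \emph{with certainty}. On such an input unit greedy is safe forever. Rare events affect only the difference between the true and filtered inputs. We show that this difference can be large at a given step only if a rare event happened at one of $O(n^2)$ times determined by the input.

\paragraph*{Matching lower bounds.}
If the filler pours $p$ units into the same $p+1$ cups at every step, their total fill cannot decrease. By guessing the emptier's moves, the filler occasionally makes a served cup run dry. Each success raises the total permanently, until the average fill is $\Omega(\log p)$.

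\section{Smoothed Greedy on Any Number of Processors}\label{sec:main}

This section proves our main theorem.

\begin{thm}\label{thm:main}
For all $n$, $p$, $T$, and $k\ge1$, with probability at least $1-2T^2e^{-2^k}$, the smoothed greedy algorithm has backlog $O(k)$ after each of the first $T$ steps. The implied constant is absolute.
\end{thm}

We first isolate the role of randomness. A \defn{run} is a sequence of consecutive steps of unit greedy, from any starting state. Let $w$ stand for either $c$ or $1-c$. For steps $s<t$, define
\begin{align*}
X^w(s,t)&=\sum_j\Big((1-w_j(s))\,\psi_j(s)-(1-w_j(t))\,\psi_j(t)\Big),\\
V^w(s,t)&=\sum_j\min\Big(2-w_j(s)-w_j(t),\ 3\sum_{\tau=s}^tw_j(\tau)\Big).
\end{align*}
A run is \defn{$L$-regular} if $|X^w(s,t)|\le\sqrt{2LV^w(s,t)}+L$ for both choices of $w$ and all of its steps $s<t$. Any sub-run of an $L$-regular run is $L$-regular.

\begin{lem}\label{lem:regular}
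Any fixed $T$ consecutive steps of smoothed greedy are $L$-regular with probability at least $1-2T^2e^{-L}$.
\end{lem}
\begin{proof}
The summands of $X^w(s,t)$ are independent and have mean zero. The $j$-th has absolute value at most $(2-w_j(s)-w_j(t))/2\le1$, and also at most $|\psi_j(s)-\psi_j(t)|+w_j(s)+w_j(t)$. The expectation of $|\psi_j(s)-\psi_j(t)|$ is $2\alpha(1-\alpha)$, which is at most $2\sum_{\tau=s+1}^tw_j(\tau)$ for either $w$. Each summand has variance at most its expected absolute value, so the total variance is at most $V^w(s,t)$. This quantity is not random. Apply Bernstein's inequality to both tails and take a union bound.
\end{proof}

The rest of the argument is deterministic. Let $K(L,N)=\lceil C_0(\log L+\log\log 4N)\rceil$ for a large absolute constant $C_0$. The case $\gamma>0$ of the next proposition is needed only in Section~\ref{sec:aug}.

\begin{prop}\label{prop:key}
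Consider an $L$-regular run with steps $1,\dots,T$, where $L\ge2$ and the filler has slack $\gamma$. Let $N\ge\min(n,pT)$, let $a\ge0$ be an integer, and let $b=a+K(L,N)$. If $\gamma>0$, assume that the backlog exceeds $b$ after every step of the run. Then for every $t\le T$ and every $p$-set $A$,
\[
f_A(t)+\gamma t\le pb+\sum_j(f_j(0)-a)^+.
\]
\end{prop}

\begin{cor}\label{cor:key}
If an $L$-regular run of $T$ steps starts with backlog at most an integer $a$, and $N\ge\min(n,pT)$, then its backlog never exceeds $a+K(L,N)+1$.
\end{cor}
\begin{proof}
With $\gamma=0$, Proposition~\ref{prop:key} gives $f_A(t)\le pb$ for all $p$-sets $A$. A cup that first rises above $b+1$ is unserved in that step. Then $p$ cups at least as full are served, and all of them end above $b$, a contradiction.
\end{proof}

We deduce the theorem now and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
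Let $L=2^k$. We may assume $T\le e^L$. If $p\le8T^2L$, then $K(L,pT)=O(k)$, and the theorem follows from Lemma~\ref{lem:regular} and Corollary~\ref{cor:key}.

If $p>8T^2L$, let $B=\sqrt{2Lp}+L$, so that $TB\le p$. By \eqref{eq:crossbound}, with probability at least $1-Te^{-L}$ no step has more than $p+B$ crossings. We claim that then $Z(t)\le tB$ and the backlog is below $2$ for all $t\le T$. Inductively, at most $Z(t-1)\le p$ cups have $g_j(t)\ge2$, so all of these are served. If $p$ cups are served, then $Z(t)\le Z(t-1)+B$. Otherwise every cup with $g_j(t)\ge1$ is served, and $Z(t)\le Z(t-1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

The \defn{profile} after step $t$ is the convex function $u_t(h)=ph+\sum_j(f_j(t)-h)^+$. For every $p$-set $A$,
\begin{equation}\label{eq:profile}
u_t(h)=f_A(t)+\sum_{j\in A}(h-f_j(t))^++\sum_{j\notin A}(f_j(t)-h)^+.
\end{equation}
For $h\le b$, we have $u_t(h)\le u_{t-1}(h)-\gamma$ in each of two situations.
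\begin{itemize}
\item[(D1)] \emph{Step $t$ serves $p$ cups, all with $g_j(t)\ge h+1$.} The filler adds at most $p-\gamma$ to the profile at $h$, and the emptier subtracts $p$.
\item[(D2)] \emph{Every unserved cup has $g_j(t)\le h$.} Unserved cups contribute nothing, and each served cup loses at least $\gamma$ over the step. If $\gamma>0$, some served cup ends above $b$, so its term drops by at least $\gamma$.
\end{itemize}

For integers $h\in[a,b]$, let $G(h)=\max_{0\le t\le T}(u_t(h)+\gamma t)$. Let $h^*$ minimize $G$, and put
\[
M=G(h^*),\qquad M_t=M-\gamma t,\qquad \Delta(h)=G(h)-M\ge0.
\]
By \eqref{eq:profile}, $f_A(t)\le u_t(h^*)\le M_t$ for every $p$-set $A$. It therefore suffices to show that $M\le u_0(h)$ for some $h\in[a,b]$. Suppose for contradiction that
\begin{equation}\label{eq:contra}
u_0(h)<M\quad\text{for all }h\in[a,b].
\end{equation}
Since $u_t(h)\le u_0(h)+pt$, this implies $\Delta(h)\le2pT$.

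\begin{lem}\label{lem:growth}
Let $\ell,\ell'\in[a,b]$ be integers. Suppose that $\ell<h^*$ and $\ell'=\ell-8$ (the \defn{left case}), or that $\ell>h^*$ and $\ell'=\ell+8$ (the \defn{right case}). Then
\[
\Delta(\ell)\le2n,\qquad \Delta(\ell')\ge2\Delta(\ell)+1,\qquad \Delta(\ell)\le18L\sqrt{\Delta(\ell')}.
\]
\end{lem}

The lemma yields the contradiction. One of $[a,h^*]$ and $[h^*,b]$ has length at least $K(L,N)/2$. Move through it along the levels $\ell_i=h^*\pm(1+8i)$. By the second inequality, the ratio $\Delta(\ell_i)/(18L)^2$ reaches $2$ within $O(\log L)$ moves. By the third, each move at least squares this ratio. After $O(\log\log4N)$ further moves, $\Delta(\ell_i)>2N$. For large $C_0$ this happens with a move to spare, contradicting $\Delta(\ell_i)\le2\min(n,pT)$.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For a $p$-set $A$, write $d_A(\tau)=\sum_{j\in A}(1-c_j(\tau))$. Note that $\sum_{j\notin A}c_j(\tau)\le d_A(\tau)$.

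\smallskip\noindent\textbf{The record-setting step.}
Let $t$ be the first time at which $u_t(\ell)+\gamma t=G(\ell)$. By \eqref{eq:contra}, $t\ge1$. Let $S=S_t$. Neither (D1) nor (D2) applies to step $t$ at level $\ell$. As (D2) fails, some unserved cup has $g_j(t)>\ell\ge1$. Hence $|S|=p$, and all served cups have $g_j(t)>\ell$. As (D1) fails, some served cup has $g_j(t)<\ell+1$, and hence so do all unserved cups.

Let $q^-$ count the served cups with $f_j(t)\le\ell$, and let $q^+\ge1$ count the unserved cups with $f_j(t)>\ell$. All of these cups end within one unit of $\ell$. Put $q=\max(q^-,q^+)$. The right derivative of $u_t$ at $\ell$ is $q^--q^+$, and $u_t(h^*)\le M_t\le u_t(\ell)$. By convexity, $q=q^+$ in the left case and $q=q^-$ in the right case.

By \eqref{eq:profile}, $M_t+\Delta(\ell)=u_t(\ell)\le f_S(t)+2q$. We also have $f_S(t)\le M_t$ and $f_S(t)+d_S(t)=f_S(t-1)\le M_t+1$. Therefore
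\begin{equation}\label{eq:record}
f_S(t)\ge M_t+\Delta(\ell)-2q,\qquad \Delta(\ell)\le2q,\qquad d_S(t)\le3q.
\end{equation}
In particular $\Delta(\ell)\le2n$. At level $\ell'$, \eqref{eq:profile} gives $u_t(\ell')\ge f_S(t)+8q$. So $\Delta(\ell')\ge\Delta(\ell)+6q\ge2\Delta(\ell)+1$. It remains to prove the third inequality.

\smallskip\noindent\textbf{An earlier step for comparison.}
Let $h=\ell-6$ in the left case and $h=\ell+6$ in the right case. Call a step \defn{high} if at least $p$ cups have $g_j\ge h+1$, and \defn{low} otherwise. A high step serves $p$ such cups, so (D1) applies at level $h$. A low step serves all such cups, so (D2) applies at level $h+1$.

Step $t$ is high in the left case and low in the right case. Some earlier step is of the opposite kind. Otherwise \eqref{eq:contra} would give $u_t(h)<M_t$ in the left case, or $u_t(h+1)<M_t$ in the right case, whereas these values are at least $f_S(t)+6q\ge M_t$. Let $s<t$ be the last step of the opposite kind.

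One of the steps $s,s+1$ is high, so at least $p$ cups have $f_j(s)\ge h$. The other is low, so fewer than $p$ cups have $f_j(s)\ge h+1$. Let $P$ consist of the $p$ fullest cups after step $s$. Then
\begin{equation}\label{eq:P}
f_j(s)\ge h\ \text{ for }j\in P,\qquad f_j(s)<h+1\ \text{ for }j\notin P.
\end{equation}
We claim that
\begin{equation}\label{eq:start}
f_P(s)+d_P(s)=f_P(s-1)+|P\setminus S_s|\le u_{s-1}(h^*)\le M_s+1.
\end{equation}
Only the first inequality needs proof, and we use \eqref{eq:profile} with $A=P$. In the left case step $s$ is low, so each $j\in P\setminus S_s$ has $f_j(s-1)<h+1\le h^*-1$. In the right case step $s$ is high, so $|S_s\setminus P|=|P\setminus S_s|$, and each $j\in S_s\setminus P$ has $f_j(s-1)\ge h\ge h^*+1$. This proves the claim.

\smallskip\noindent\textbf{The fluctuation is large.}
Define
\[
\Psi(\tau)=ph+\sum_j(\fl{f_j(\tau)}-h)^++\sum_jc_j(\tau)\psi_j(\tau)+\frac p2.
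\]
For a $p$-set $A$, the sums $\sum_jc_j(\tau)\psi_j(\tau)$ and $\sum_{j\in A}\psi_j(\tau)$ differ by at most $d_A(\tau)$, because $|\psi_j|\le\frac12$. Hence $\Psi(\tau)$ is within $d_A(\tau)$ of
\[
f_A(\tau)+\sum_{j\in A}(h-\fl{f_j(\tau)})^++\sum_{j\notin A}(\fl{f_j(\tau)}-h)^+.
\]
Taking $A=S$ and using \eqref{eq:record} gives $\Psi(t)\ge f_S(t)+6q-d_S(t)\ge M_t+q$. Taking $A=P$ and using \eqref{eq:P} and \eqref{eq:start} gives $\Psi(s)\le M_s+1$. Thus
\begin{equation}\label{eq:gain}
\Psi(t)-\Psi(s)+\gamma(t-s)\ge q-1.
\end{equation}

In the left case, let $w=c$. In each of the high steps $s+1,\dots,t$, the emptier lowers $\sum_j(\fl{f_j}-h)^+$ by $p$, while each crossing raises it by at most one. By \eqref{eq:cross}, the left side of \eqref{eq:gain} is at most $X^w(s,t)$.

In the right case, let $w=1-c$. No term $(\fl{f_j}-h)^+$ increases over a low step. A cup that ends a low step with fill at least $h+1$ was served in it, and so began it at least as full. Thus every cup with $f_j(t)\ge h+1$ was served in all of the steps $s+1,\dots,t$. If $\gamma>0$, there is such a cup $j^*$, and its term dropped by at least $\gamma(t-s)-1$. So the left side of \eqref{eq:gain} is at most $1-X^w(s,t)$.

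In both cases, $|X^w(s,t)|\ge q-2$.

\smallskip\noindent\textbf{The variance is small.}
In the left case, let $R=\{j:f_j(t)\ge h\}$ and $\rho=|R|-p$. A high step never takes a cup below $h$, so $R$ contains $P$ and $S_{s+1},\dots,S_t$. In the right case, let $R=\{j:f_j(t)\ge h+1\}$ and $\rho=p-|R|$. By the preceding discussion, $R\subseteq P\cap S$ in this case. In both cases $\rho\ge q$.

Comparing $R$ with $P$ at time $s$ by \eqref{eq:P}, and with $S$ at time $t$, gives $f_R(s)-f_R(t)\le f_P(s)-f_S(t)+\rho$ in both cases. Put $W=f_R(s)-f_R(t)-\gamma(t-s)$. By \eqref{eq:record} and \eqref{eq:start},
\[
W+d_P(s)\le1+2q+\rho\le4\rho.
\]

In the left case, all $p(t-s)$ units removed in steps $s+1,\dots,t$ come from $R$. So these steps pour at most $W$ units outside $R$. In $V^c(s,t)$, use the first term of the minimum for $j\in R$ and the second for $j\notin R$. This gives
\[
V^c(s,t)\le(d_P(s)+\rho)+(d_S(t)+\rho)+3(d_P(s)+W)\le21\rho.
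\]

In the right case, $\sum_{j\in R}\sum_{\tau=s+1}^t(1-c_j(\tau))=W+\gamma(t-s)$. Let $R'=R\setminus\{j^*\}$ if $\gamma>0$, and $R'=R$ otherwise. The same sum over $R'$ is at most $W$. In $V^{1-c}(s,t)$, use the first term of the minimum for $j\notin R'$ and the second for $j\in R'$. This gives the bound displayed above, plus at most $2$ for $j^*$.

So $V^w(s,t)\le23\rho$ in both cases, and regularity gives
\[
\Delta(\ell)\le2q\le2\sqrt{46L\rho}+2L+4\le18L\sqrt\rho.
\]
Finally, apply \eqref{eq:profile} at level $\ell'$ with $A=S$. Each of the $\rho$ cups in the symmetric difference of $R$ and $S$ contributes at least $1$ to the two sums, and $q$ of them contribute at least $8$. Hence $u_t(\ell')\ge f_S(t)+\rho+7q\ge M_t+\rho$, and so $\rho\le\Delta(\ell')$.
\end{proof}

\section{Unending Guarantees with Speed Augmentation}\label{sec:aug}

Slack lets smoothed greedy forget its distant past. This turns Proposition~\ref{prop:key} into a guarantee for arbitrarily late steps.

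\begin{thm}\label{thm:aug}
Consider the game with augmentation $\eps,\delta\in(0,1)$. For every step $t$ and every $k\ge1$, with probability at least $1-e^{-2^k}$, the backlog of smoothed greedy after step $t$ is $O\big(k+\log\log\frac{4p}{\eps\delta}\big)$.
\end{thm}
\begin{proof}
Let $\gamma=\eps\delta$. For an integer $D$, put $L_D=2^k+4\ln D$ and $K_D=K(L_D,2pD)$. Let $D_0=\lceil(C2^kp/\gamma)^3\rceil$, with the constant $C$ so large that
\begin{equation}\label{eq:D}
p(2K_D+2)+\sqrt{4pDL_D}+L_D\le\gamma D/4\quad\text{for all }D\ge D_0.
\end{equation}
Let $I_D$ be the set of steps in $(t-2D,t]$. Assume that for every $D\ge D_0$, the run $I_D$ is $L_D$-regular and each of its subintervals obeys the crossing bound \eqref{eq:crossbound} with $L=L_D$. This fails with probability at most $\sum_{D\ge D_0}12D^2e^{-L_D}\le e^{-2^k}$.

We show by induction on $s\le t$ that, with $D=D_0+t-s$, the backlog after step $s$ is at most $2K_D+2$ and $Z(s)\le\gamma D/4$. The case $s=0$ is clear, and the case $s=t$ is the theorem.

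First consider the backlog. If $s\le D$, then steps $1,\dots,s$ lie in $I_D$ and Corollary~\ref{cor:key} applies. Otherwise consider the run $s-D+1,\dots,s$, which lies in $I_D$. By induction it starts with $\sum_j(f_j-1)^+\le Z(s-D)\le\gamma D/2$. If the backlog exceeded $K_D+1$ after each of its steps, Proposition~\ref{prop:key} with $a=1$ would give $\gamma D\le p(K_D+1)+\gamma D/2$, contrary to \eqref{eq:D}. So the backlog is at most $K_D+1$ at some point of the run. By Corollary~\ref{cor:key}, it is at most $2K_D+2$ at the end.

Now let $s'\le s$ be the last step that served fewer than $p$ cups, or $0$ if there is none. Let $D'=D+s-s'$. Fewer than $p$ cups contribute to $Z(s')$, so $Z(s')\le p(2K_{D'}+2)$. Each later step serves $p$ cups. By \eqref{eq:crossbound} and \eqref{eq:D}, $Z(s)\le\gamma D'/4-\gamma(s-s')\le\gamma D/4$.
\end{proof}

\section{Unending Guarantees without Speed Augmentation}\label{sec:unending}

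Smoothed greedy has no unending guarantee when there is no slack~\cite{K20,K21}. In this section we construct an algorithm that does.

\begin{thm}\label{thm:unending}
For all $n$, $p$, and $k\ge1$, there is a randomized emptier such that, for every step $t$, the backlog after step $t$ is $O(k+\log p+\log\log n)$ with probability at least $1-e^{-2^k}$.
\end{thm}

A \defn{schedule} is a sequence $x(1),x(2),\dots$ of vectors in $[0,1]^n$, each with coordinate sum exactly $p$. It is \defn{$m$-sparse} if every sum $x(1)+\dots+x(t)$ has at most $m$ nonintegral coordinates. For schedules $x$ and $y$, let
\[
\lag_t(x,y)=\max_j\max_{0\le s\le t}\sum_{\tau=s+1}^t(x_j(\tau)-y_j(\tau)).
\]
If the filler pours $x$ and the emptier picks the cups given by an integral schedule $y$, the backlog after step $t$ is exactly $\lag_t(x,y)$. Also, $\lag_t(x,y)\le\lag_t(x,x')+\lag_t(x',y)$.

\begin{lem}\label{lem:sparse}
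For $m\ge2$, a deterministic online algorithm turns any $m$-sparse schedule $x$ into an integral schedule $y$ with $\lag_t(x,y)=O(\log m+\log\log n)$ for all $t$.
\end{lem}
\begin{proof}
Run unit greedy on $x$ from empty cups, and pad each served set to size $p$. The sum $\sum_j(1-w_j(\tau))$ does not depend on $\tau$, and $\sum_j(1-w_j(\tau))(\psi_j(\tau)+\frac12)$ lies in $[0,m]$. So $|X^w(s,t)|\le m$, and the run is $m$-regular. Apply Corollary~\ref{cor:key} with $N=n$.
\end{proof}

The main task is to make a half-integral schedule sparse.

\begin{prop}\label{prop:filter}
Let $m$ be a multiple of $200$ with $C_1p\log n\le m\le n$, for a large absolute constant $C_1$. A randomized online algorithm turns any fixed half-integral schedule $x$ into a schedule $y$ that is always $2m$-sparse and satisfies $\Pr[\lag_t(x,y)>13]\le O(n^2)\,e^{-\Omega(m)}$ for every $t$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:unending}]
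By adding imaginary water, we may assume that the filler's moves form a schedule $x$. Choose $m=\Theta(p\log n+2^k)$ to be a multiple of $200$, with a large implied constant. Every schedule is $n$-sparse, so Lemma~\ref{lem:sparse} suffices if $m>n$. Otherwise, Proposition~\ref{prop:filter} followed by Lemma~\ref{lem:sparse} gives an algorithm $\mathcal A$ that rounds half-integral schedules to integral ones. Its lag at any given time is $O(\log m)$, except with probability $O(n^2)e^{-\Omega(m)}$.

Let $r_0$ be the least power of two that is at least $\log n$. Repeat each vector of $x$ exactly $r_0$ times, apply Lemma~\ref{lem:sparse} with sparsity $n$, and average each block of $r_0$ outputs. This produces a schedule whose entries are multiples of $1/r_0$, with lag $O(\log n)/r_0=O(1)$.

Then, for $r=r_0/2,r_0/4,\dots,1$, round multiples of $1/(2r)$ to multiples of $1/r$ as follows. View each vector as $2rp$ pieces of size $1/(2r)$, sorted by cup, and deal them cyclically into $r$ piles. Each pile gets $2p$ pieces, at most two per cup. This writes the vector as the average of $r$ half-integral vectors with sum $p$. Feed these to a copy of $\mathcal A$ dedicated to $r$, and average the $r$ outputs. The lag of this stage is $1/r$ times the lag of $\mathcal A$, or less.

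The copies use independent randomness, so each one's input is independent of its coins. The lags add up to $O(\log m)$, except with probability $O(n^2\log r_0)e^{-\Omega(m)}\le e^{-2^k}$.
\end{proof}

\subsection{Generating Balanced Signs}

The algorithm for Proposition~\ref{prop:filter} draws all of its randomness from the next lemma. The proof uses the three-way coupling of~\cite{AA26}.

\begin{lem}\label{lem:signs}
A randomized online algorithm, given a fixed sequence of cups $j_1,j_2,\dots$, assigns each request a sign $\sigma_i\in\{-1,1\}$ so that:
\begin{itemize}
\item[(a)] any consecutive signs of a single cup have sum in $[-6,6]$;
\item[(b)] for all $i$ and $\lambda$, the sum $\Xi_i=\sigma_1+\dots+\sigma_i$ satisfies $\Pr[|\Xi_i|>\lambda]\le O(e^{-\Omega(\lambda)})$.
\end{itemize}
\end{lem}
\begin{proof}
Define a walk on pairs $(\xi,v)\in\{-1,0,1\}^n\times\mathbb Z$. On a request for cup $j$, it either stays put or adds the same $\eta\in\{-1,1\}$ to both $\xi_j$ and $v$. If $\xi_j\ne0$, the move $\eta=-\xi_j$ has probability $1/3$, and the other move is forbidden. If $\xi_j=0$, each move has probability $1/6$ if it increases $|v|$ and $1/5$ if it decreases $|v|$. Consider the distribution
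\[
\pi(\xi,v)\propto(3/10)^{\|\xi\|_1/2}\,(5/6)^{|v|/2}.
\]
A move away from $\xi_j=0$ multiplies $\pi$ by $1/2$ if it increases $|v|$, and by $3/5$ otherwise. So detailed balance holds, and every request preserves $\pi$.

Run three copies, each started from $\pi$. At a request, let $\mu$ be the sum of their three probabilities of moving. Then $1\le\mu\le11/10$. Put $\theta=(\mu-1)/2$. If $\theta>0$, some copy can move in both directions, so we can mark one possible move per copy with the three marked moves not all equal. With probability $\theta$, make all three marked moves. Otherwise move exactly one copy, giving each move its prescribed probability, reduced by $\theta$ if it is marked. These probabilities are nonnegative and total $\theta+\mu-3\theta=1$.

Let $\sigma_i\in\{-1,1\}$ be the sum of the moves made. Conditioned on the past, each copy follows the walk, so it has law $\pi$ at all times. A sum of consecutive signs of cup $j$ is the change in the total of the three values $\xi_j$, which gives (a). Likewise $\Xi_i$ is the change in the total of the three values $v$. Each of these has exponential tails, which gives (b).
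\end{proof}

\subsection{Proof of Proposition~\ref{prop:filter}}

\noindent\textbf{The Algorithm.}
Measure water in half-units, called \defn{tokens}. Each step brings $2p$ input tokens, which we process one at a time. For each one we assign an output token to some cup, and the output tokens form $y$. A cup is \defn{busy} if it has an input token in the current step. It is \defn{available} if it is not busy and has not yet had an output token in this step. Fewer than $4p$ cups are unavailable whenever a token is assigned.

Each cup has a number $e_j\in\{0,1,2\}$ of \defn{held} tokens, initially $0$, and an integer \defn{counter} $z_j$. Initially $0.505m$ counters equal $2$ and the rest equal $0$.

When a token arrives at cup $j$ and $e_j=2$, the output token goes to $j$. If $e_j<2$, we increment $e_j$ and open a \defn{slot}. In a slot we choose an available cup, give it the output token, and decrement its counter. The cup is chosen by the first rule that applies:
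\begin{enumerate}
\item If an available cup has an odd counter, choose it.
\item If an available cup has a positive counter, choose an available cup with the largest counter.
\item Among available cups with counter greater than $-6$, choose the one that received a sign most recently. Cups that never received a sign come last.
\end{enumerate}

A \defn{phase} ends after every $m$ slots. A cup is \defn{heavy} in a phase if it is busy at more than $m/10$ of its slots. At the end of a phase we \defn{settle} every non-heavy cup with $e_j>0$. To do so, we add $e_j$ to $z_j$ and reset $e_j$ to $0$. If the cup has had an odd number of input tokens since it was last settled (or since the start), we also request a sign for it from Lemma~\ref{lem:signs} and add the sign to $z_j$. Settling raises a counter by between $0$ and $3$.

\smallskip\noindent\textbf{Algorithm Analysis.}
No cup gets more than two output tokens in a step, so $y$ is a schedule. The held tokens, phases, heavy cups, and sign requests are determined by $x$ alone. A \defn{moment} is a time at which no token or end-of-phase settlement is being processed. Lemma~\ref{lem:negative} will show that rule~3 always finds a cup. Until then, we consider any initial part of the execution in which it has done so.

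Let $\Sigma_j$ be the sum of the signs that cup $j$ has received, and let $F_j=z_j+e_j-\Sigma_j$. Then $F_j$ equals the cup's initial counter, plus its input tokens, minus its output tokens. At every moment,
\begin{equation}\label{eq:F}
\sum_jF_j=1.01m,\qquad z_j-6\le F_j\le z_j+8,\qquad z_j\ge-6.
\end{equation}
The last bound holds because neither rule~1 nor settling can decrease $\bar z_j=2\fl{z_j/2}$. A phase has at most $20p$ heavy cups, so $\sum_je_j\le m+40p$ always. Just before a settlement, $\sum_je_j\ge m$.

Next we count odd counters. Rule~1 removes one. The other rules create one, and they apply only when there are fewer than $4p$. So a phase that starts with at most $m$ odd counters has at most $4p$ after its last slot. Settling changes the parity of $z_j$ only if $e_j=2$, which holds for at most $m/2+20p$ cups. By induction, there are never more than $0.51m$ odd counters. It follows that at least $0.245m$ slots of every phase use rule~2 or rule~3.

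If $e_j=0$, then $\Sigma_j$ has the same parity as the cup's number of input tokens. In that case its number of output tokens has the parity of $z_j$. So at most $m+40p+0.51m\le2m$ cups have an odd number of output tokens, and $y$ is $2m$-sparse. It remains to bound the lag.

\begin{lem}\label{lem:flush}
Suppose that cup $j$ is not heavy in a phase, is chosen in at most $m/(100p)$ of its slots, and has $z_j\ge h\ge1$ after its last slot. Then $\sum_i(z_i-h+1)^+\ge m/10$ at the start of the phase.
\end{lem}
\begin{proof}
Cup $j$ is unavailable at no more than $m/10+2p(m/(100p)+1)\le0.13m$ slots. So it is available at $m/10$ or more slots that do not use rule~1. Counters do not increase before the settlement, so each such slot decrements a counter that is at least $h$.
\end{proof}

\begin{lem}\label{lem:cap}
Every counter is always $O(\log n)$, with an implied constant that does not depend on $C_1$.
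\end{lem}
\begin{proof}
Fix a finite initial part of the execution. Let $H$ be the largest counter in it, and assume $H\ge4$. Let $\Gamma(h)$ be the largest value of $\sum_j(F_j-h)^+$ over its moments. By \eqref{eq:F}, $\Gamma(0)\le14n$. We claim that for integers $h\ge32$,
\begin{equation}\label{eq:rec}
\Gamma(h)\le\tfrac12\Gamma(h-32)+4p(H+8)+2m.
\end{equation}

Fix a moment $\tau_1$. Consider the last earlier slot in which rule~2 or~3 chose a counter of at most $h+8$. Let $\tau_0$ be the moment just after it, or the start if there is no such slot. At $\tau_0$, all but $4p$ cups have $F_j\le h+16$, and at most $\Gamma(h-32)/32$ cups have $F_j>h$. So $\sum_j(F_j-h)^+\le\frac12\Gamma(h-32)+4p(H+8)$ at $\tau_0$.

Let $R$ be the set of cups with $F_j>h$ at $\tau_1$. A cup chosen by rule~2 or~3 between $\tau_0$ and $\tau_1$ has $\bar z_j\ge h+7$ at $\tau_1$, so it lies in $R$. A cup outside $R$ is therefore chosen only by rule~1. This happens at most once per settlement of the cup, plus once if its counter was odd at $\tau_0$. The cup is settled at most once per newly held token, plus once if $e_j>0$ at $\tau_0$. Each newly held token raises $F_j$ by one. Hence $\sum_{j\notin R}F_j$ drops by at most $0.51m+m+40p\le2m$ between $\tau_0$ and $\tau_1$. By \eqref{eq:F}, $\sum_{j\in R}(F_j-h)$ rises by at most $2m$, which proves \eqref{eq:rec}.

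For $h_0=32\lceil\log14n\rceil$, iterating \eqref{eq:rec} gives $\Gamma(h_0)\le1+8p(H+8)+4m$. On the other hand, the value $H$ is first reached when some cup is settled. That cup had counter at least $H-3$ after the last slot of the phase, so it was chosen at most three times in the phase. By Lemma~\ref{lem:flush}, at least $m/40$ counters were at least $H-3$ when the phase began. Thus $\Gamma(h_0)\ge\frac m{40}(H-9-h_0)$. Since $m\ge640p$, the two bounds give $H=O(h_0)$.
\end{proof}

From now on let $H$ denote the bound of Lemma~\ref{lem:cap}, and take $C_1$ so large that $m\ge1000p(H+16)$. Call an index $i\ge0$ \defn{bad} if $|\Xi_i|>m/200$. The index $0$ is never bad.

\begin{lem}\label{lem:negative}
Rule~3 always finds a cup. If $z_j<0$ at some moment, then one of the last twelve signs that cup $j$ has received has a bad index.
\end{lem}
\begin{proof}
Consider the moment before a slot that reaches rule~3. Let $i\ge0$ be at most the number of signs so far, and let $Q$ be the set of cups that have received a sign with index above $i$. Suppose that every available cup in $Q$ has counter $-6$. No available counter is positive, so $\sum_jz_j\le-6|Q|+4p(H+6)$. By \eqref{eq:F} and Lemma~\ref{lem:signs}(a),
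\[
\sum_jz_j=1.01m-\sum_je_j+\sum_j\Sigma_j\ge\frac m{100}-40p+\Xi_i-6|Q|.
\]
Hence $\Xi_i\le-m/100+4p(H+16)<-m/200$, and $i$ is bad.

If rule~3 found no cup, the supposition would hold for $i=0$, which is impossible. If it chooses cup $j$, the supposition holds when $i$ is the index of the latest sign of $j$, or $i=0$ if there is none. So $j$ has a latest sign, and its index is bad.

Now suppose that $z_j<0$. Only rule~3 can make $\bar z_j$ negative. Since the last time that rule~3 chose $j$, the value $\bar z_j\ge-6$ has stayed negative and has not decreased. Each settlement with a sign $\sigma$ raises it by at least $1+\sigma$. By Lemma~\ref{lem:signs}(a), twelve signs would have raised it by at least $6$. So $j$ has received at most eleven signs since that choice.
\end{proof}

We can now finish the proof. Call a phase \defn{good} if, just before its settlement, no counter is negative and the number of signs so far is not a bad index. By Lemma~\ref{lem:negative}, a given phase is good unless one of at most $12n+1$ indices is bad. These indices are determined by $x$, so by Lemma~\ref{lem:signs}(b) this has probability $O(n)e^{-\Omega(m)}$.

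Just before the settlement of a good phase, $\sum_jz_j^+=\sum_jz_j\le1.01m-m+m/200<m/10$. So the next phase starts with $\sum_j(z_j-3)^+<m/10$, as does the first phase. No cup is chosen more than $H+6\le m/(100p)$ times in a phase. By Lemma~\ref{lem:flush} with $h=4$, every cup settled at the end of such a phase has counter at most $3$ before settling, and at most $6$ afterwards.

Fix a step $t$. For each cup, consider the phase preceding the one in which it was last settled, if there is one. These phases are determined by $x$, so they are all good except with probability $O(n^2)e^{-\Omega(m)}$. Counters rise only through settling, so in that event all counters are at most $6$ after step $t$, and all $F_j$ are at most $14$. By \eqref{eq:F}, $F_j\ge-12$ at all earlier times. Hence $\lag_t(x,y)\le(14+12)/2=13$. \qed

\section{Lower Bounds}

We finish by showing that the high-probability bounds of Theorems~\ref{thm:main} and~\ref{thm:unending} are optimal for every number of processors.

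\begin{thm}\label{thm:lower}
Let $n$ be sufficiently large and let $1\le p<n$. In the game without augmentation, against any emptier, an oblivious filler can achieve each of the following with probability at least $1/n$:
\begin{itemize}
\item[(a)] backlog $\Omega(\log\log n)$ after some fixed step $t\le n^2$;
\item[(b)] backlog $\Omega(\log p+\log\log n)$ after some fixed step $t$.
\end{itemize}
\end{thm}

The constructions in~\cite{DR91,BFK19,K20} need $n-p$ to be large. The next one uses only $p+1$ cups. It applies their guessing strategy to the water that the filler \emph{withholds}, and, as in~\cite{K20}, it occupies the remaining processors with cups that receive a full unit.

\begin{lem}\label{lem:lower}
There is a constant $C$ such that the following holds for all integers $2\le k\le(p+1)/2$. An oblivious filler can ensure, for each $t\ge pk^{Ck}$, that the backlog after step $t$ is at least $\frac12\ln k-1$ with probability at least $1/2$.
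\end{lem}
\begin{proof}
Let $\lambda=\ln k-2$, which we may assume is positive. The filler uses $p+1$ cups and plays in rounds of $k-1$ steps. For each round it draws a uniformly random sequence $j_1,\dots,j_k$ of distinct cups. In step $i$ of the round, it pours $1-1/(k-i+1)$ into each of $j_i,\dots,j_k$, and one unit into each of its other cups. This is exactly $p$ units, so the total fill of the $p+1$ cups never decreases.

Suppose that a round starts with average fill below $\lambda/2$. Then at least half of the cups have fill at most $\lambda$. By the bounds $(r/k)^k\le\binom rk\le(er/k)^k$, all of $j_1,\dots,j_k$ are such cups with probability at least $(2e)^{-k}$.

In each step, mark one of the $p+1$ cups that the emptier does not pick. Given the history through step $i$, the cup $j_i$ is uniform in the set $\{j_i,\dots,j_k\}$. So with conditional probability at least $1/k!$, the cup marked in step $i$ lies outside $\{j_{i+1},\dots,j_k\}$ for every $i$.

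If both events occur, then at most $p-1$ units per step are removed from cups other than $j_k$. Over the round, cup $j_k$ can yield at most $\lambda+(k-1)-\sum_{i=2}^k1/i\le k-2$ units. So the total fill rises by at least one.

At most $pk$ such rounds are needed to bring the average to $\lambda/2$, after which it stays at least that high. The expected number of steps until then is at most $pk^2(2e)^kk!$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $p\ge\log^{1/4}n$, part (a) follows from Lemma~\ref{lem:lower} with $k=\fl{\frac12\log^{1/4}n}$, and part (b) follows with $k=\fl{(p+1)/2}$.

If $p<\log^{1/4}n$, part (a) implies part (b), and we use~\cite[Theorem 9]{BFK19}. It states that for any multiple $r$ of $p$ with $2p\le r\le n$, an oblivious filler achieves backlog $\Omega(\log(r/p))$ after step $r/p-1$ with probability at least $r^{-r}$. Take $r$ to be the largest multiple of $p$ that is at most $\sqrt{\log n}$.
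\end{proof}

\end{document}
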